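\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\cat}{{}^\frown}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\IPC}{\mathsf{IPC}}
\newcommand{\Jan}{\mathsf{Jan}}
\newcommand{\LM}{\mathsf{LM}}
\newcommand{\Sc}{\mathsf{Sc}}

\begin{document}

\title{Finite Problems and Factors of the Medvedev Lattice}
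\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of the theorem of Sorbi and Terwijn that the algebras of
finite problems embed into initial segments of the Medvedev lattice. We also
give short proofs of their theorems on closed sets and on linear intervals.
\end{abstract}

\maketitle

\section{Introduction}

Medvedev \cite{Med55} turned Kolmogorov's calculus of problems into a
mathematical structure, the lattice $\M$ of degrees of difficulty. Each
nontrivial initial segment, or factor, of $\M$ determines a logic between
intuitionistic and classical propositional logic. Skvortsova \cite{Skv} found a
factor whose logic is exactly the intuitionistic one, and Sorbi and Terwijn
\cite{ST} asked which other logics occur. Their central theorem embeds the
algebras of Medvedev's logic of finite problems \cite{Med62} into factors
of~$\M$, and it leads to infinitely many logics.

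In this paper we prove that theorem by writing the embedding down in one formula
and checking it from the definitions. We first fix notation. Turing reducibility
on $\omega^\omega$ is denoted by $\leq_T$, and $\Phi_0,\Phi_1,\ldots$ lists the
partial Turing functionals. For a finite string $\sigma$, we write $\sigma\cat f$
for $\sigma$ followed by $f$, and $[\sigma]$ for the set of functions extending
$\sigma$. The function $f\oplus g$ interleaves $f$ and $g$. A computation
$\Psi(\sigma\oplus x)(k)$ converges only if its queries to the first oracle stay
within $\sigma$. We put $n=\{0,\ldots,n-1\}$. For a finite set $I$, the function
$I\cat f$ consists of the canonical index of $I$, called the \emph{label},
followed by~$f$.

\emph{Lattice theory}: Join and meet are written $+$ and $\times$. A
\emph{Brouwer algebra} is a bounded distributive lattice with an operation $\to$
such that
\[
a\to b\leq c \iff b\leq a+c .
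\]
We put $\neg a=a\to 1$. A \emph{B-embedding} is an injection preserving
$0,1,+,\times,\to$. Formulas are evaluated with $+$ for $\wedge$ and $\times$
for $\vee$, and $\Th(\mathfrak L)$ consists of those whose value in
$\mathfrak L$ is always~$0$. If $\mathfrak L_1$ is B-embeddable in
$\mathfrak L_2$, then $\Th(\mathfrak L_2)\subseteq\Th(\mathfrak L_1)$.

\emph{Medvedev degrees}: Subsets of $\omega^\omega$ are called \emph{mass
problems}. A functional $\Psi$ \emph{reduces $\A$ to $\B$} if $\Psi(g)$ is total
and lies in $\A$ for all $g\in\B$. We write $\A\leq_M\B$ if there is such a
$\Psi$. The degrees of this preorder form a Brouwer algebra $\M$ \cite{Med55},
with
\[
\A+\B=\{f\oplus g: f\in\A,\ g\in\B\},\qquad \A\times\B=0\cat\A\cup 1\cat\B .
\]
We use the same letter for a problem and its degree. The problems of degree $0$
are those with a computable member, so a meet of two nonzero degrees is nonzero.
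The \emph{factor} $\M/\A$ is the interval $[0,\A]$, with $+,\times,\to$ as in
$\M$ and with $\A$ as its top. A \emph{Muchnik degree} is the degree of a problem
that is upwards closed under~$\leq_T$.

\emph{Notation for logics}: We write $\IPC$ for intuitionistic propositional
logic and $\Jan$ for its extension by the schema $\neg p\vee\neg\neg p$. The
logic of finite problems is $\LM=\bigcap_{n\geq1}\Th(\fB_n)$, where the $\fB_n$
are the algebras of Section~\ref{sec:prelim}.

\section{Earlier proofs and summary of results}

Numbered references to \cite{ST} are to its arXiv version of June 2006.

\begin{itemize}
\itemsep 2mm

\item \emph{The main theorem} \cite[Theorem 5.1]{ST}: every $\fB_n$ is
B-embeddable in a factor of $\M$ (Theorem~\ref{thm:main}).

The proof in \cite{ST} identifies $\fB_n$ with a free distributive lattice with
a bottom added, and develops normal forms and a formula for $\to$ in that
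lattice. It then compares these with the degrees
$\B_f=\{g:g\not\leq_T f\}$, using a lemma of Sorbi \cite{So91a} about them. The
other route is Skvortsova's \cite{Skv}. She embeds a Boolean algebra as an
implicative semilattice, shows that the image is a ``canonical set'', shows that
canonical sets generate free algebras, and identifies the free algebra with
$\fB_n$. Kuyper \cite{Kuy}, working in intervals of $\M$, removed her use of
initial segments of the Turing degrees but kept this scheme. It is followed
again, for the Dyment lattice, in~\cite{GSSSS}.

Our proof needs no free algebras, normal forms, irreducible elements or
canonical sets. Its only input from degree theory is the existence of
incomparable Turing degrees. The factors are those of \cite{ST}, and so is the
embedding on the level of degrees. The step of continuing a convergent finite
computation by one of the incomparable functions comes from
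\cite[Lemma 5.3]{ST}. What is new is the choice of representatives: each solution
carries a label bounding the set of those incomparable functions that compute
it. All the operations then become calculations with labels, in the spirit of
finite problems \cite{Med62}.

\item The logics of these factors are pairwise distinct
(Corollary~\ref{cor:distinct}). This is asserted in \cite[Corollary 5.8]{ST}. A
detailed proof was supplied in \cite{ST15}, by means of Sperner's theorem. We
use the pigeonhole principle.

That corollary also asserts that the logics all contain $\LM$, and that they form
a chain. The first assertion is false, as we show in Section~\ref{sec:scott}.
The second does not follow from the embeddings, and we do not claim it.

\item If $\F$ is closed, nonempty and of nonzero degree, then
$\Th(\M/\F)\subsetneq\Jan$ \cite[Theorem 6.1]{ST}. The original argument relies
on an embedding theorem from \cite{So91b} and on the splitting theorem of Binns
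\cite{Bin}. Later Kuyper \cite{Kuy} proved the inclusion for every factor with
more than two elements, and Shafer \cite{Sha} described the join-irreducible
degrees, which govern strictness. We use only Theorem~\ref{thm:main}, Baire
category and the finite model property of $\Jan$ (Theorem~\ref{thm:closed}).

\item Every nonempty open interval of $\M$ contains incomparable degrees
\cite[Theorem 8.4]{ST}. The proofs in \cite{ST} and \cite{Ter} analyse the Turing
degrees in a finite mass problem and use a description of the empty, or finite,
intervals. Ours needs neither (Theorem~\ref{thm:linear}).
\end{itemize}

The main theorem does not depend on Sections~\ref{sec:closed}--\ref{sec:scott}.

\section{Lattice theoretic preliminaries}\label{sec:prelim}

For $n\geq1$, let $\fB_n$ consist of the nonempty families of subsets of $n$
that are closed under taking subsets, ordered by reverse inclusion. (Deleting
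$\emptyset$ from every family gives the definition in \cite{ST}.) Its operations
are
\begin{gather*}
0=\mathcal P(n),\qquad 1=\{\emptyset\},\qquad
U+V=U\cap V,\qquad U\times V=U\cup V,\\
U\to V=\{K\subseteq n: K\cap I\in V\text{ for all }I\in U\}.
\end{gather*}
To verify the last formula, note that $W\cap U=\{K\cap I:K\in W,\ I\in U\}$ for
$W\in\fB_n$. Thus $W\cap U\subseteq V$ if and only if $W\subseteq U\to V$.

\section{The embedding theorem and its logics}\label{sec:main}

Fix any pairwise Turing incomparable functions $f_0,f_1,\ldots$; such functions
exist by Kleene and Post \cite{KP}. For $1\leq n\leq\omega$ let
\[
\B_n=\{g: g\not\leq_T f_i\text{ for all } i<n\}.
\]
This set is upwards closed under $\leq_T$. It is nonempty, since its complement
is countable.

\begin{theorem}[Sorbi and Terwijn]\label{thm:main}
For every finite $n\geq1$, the algebra $\fB_n$ is B-embeddable in $\M/\B_n$.
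\end{theorem}

\begin{proof}
Let $t(g)=\{i<n: g\leq_T f_i\}$. The following facts are immediate.
\begin{itemize}
\item[(a)] If $h\leq_T g$ then $t(g)\subseteq t(h)$. If $h$ is computable then
$t(h)=n$.
\item[(b)] $t(g)=\emptyset$ if and only if $g\in\B_n$.
\item[(c)] If $i\in t(x)$ then $t(f)=\{i\}$ for some $f\geq_T x$. (Take
$f=f_i$.)
\end{itemize}
The embedding sends $U\in\fB_n$ to
\[
\E(U)=\{I\cat g: I\in U \text{ and } t(g)\subseteq I\}.
\]

\emph{Lattice operations.} The problem $\E(0)$ has a computable member, and
$\E(1)\equiv_M\B_n$ by (b). We have $\E(U\cup V)=\E(U)\cup\E(V)$, and the label
of a member tells us a side to which it belongs. So meets are preserved. Next,
$\E(U\cap V)$ is a subset of both $\E(U)$ and $\E(V)$. Conversely, from
$I\cat g\in\E(U)$ and $J\cat h\in\E(V)$ we can compute
$(I\cap J)\cat(g\oplus h)$, which lies in $\E(U\cap V)$ by (a). So joins are
preserved.

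\emph{Implication.} Since $\E$ is a lattice homomorphism,
$\E(V)\leq_M\E(U)+\E(U\to V)$. It remains to show that if $\Psi$ reduces $\E(V)$
to $\E(U)+\X$, then $\E(U\to V)\leq_M\X$.

Given $x\in\X$, search for each $I\in U$ for a string $\sigma_I$ such that
\[
J_I=\Psi\big((I\cat\sigma_I)\oplus x\big)(0)
\]
converges. By (b), $I\cat\sigma\cat g\in\E(U)$ for every string $\sigma$ and
every $g\in\B_n$. Hence each search ends, and $J_I$ is a label from $V$. We claim
that
\begin{equation}\label{eq:key}
t(x)\cap I\subseteq J_I .
\end{equation}
Let $i\in t(x)\cap I$ and take $f$ as in (c). Then $I\cat\sigma_I\cat f\in\E(U)$,
so $\Psi$ maps $(I\cat\sigma_I\cat f)\oplus x$ to some $J_I\cat h\in\E(V)$. As
$x\leq_T f$ we have $h\leq_T f$, and so $i\in t(h)\subseteq J_I$. This proves the
claim.

Now compute the largest $K\subseteq n$ such that $K\cap I\subseteq J_I$ for all
$I\in U$. Then $K\in U\to V$, and $t(x)\subseteq K$ by \eqref{eq:key}. Thus
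$x\mapsto K\cat x$ is the required reduction.

\emph{Injectivity.} If $\E(V)\leq_M\E(U)$, then $\E(U\to V)$ has degree $0$, so it
has a computable member. By (a) its label is the full set $n$. Hence
$n\in U\to V$, which says that $U\subseteq V$.
\end{proof}

The embeddings of \cite[Corollaries 5.5 and 5.7]{ST} come from the same proof.

\begin{corollary}\label{cor:all}
If $1\leq n\leq m\leq\omega$ and $n$ is finite, then $\fB_n$ is B-embeddable in
$\M/\B_m$. In particular $\Th(\M/\B_\omega)\subseteq\LM$.
\end{corollary}

\begin{proof}
Put $t(g)=\{\min(i,n-1): i<m \text{ and } g\leq_T f_i\}$. This map satisfies
(a)--(c) with $\B_m$ in place of $\B_n$, and nothing else about $t$ was used.
\end{proof}

To separate the logics we use a variant of Smory\'nski's formulas bounding the
number of maximal nodes of a Kripke frame (cf.\ \cite{ST15}):
\[
\theta_m=\bigvee_{j=0}^m\neg q_j,\qquad\text{where }\
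q_j=p_j\wedge\bigwedge_{k<j}\neg p_k .
\]

\begin{corollary}\label{cor:distinct}
For finite $m,n\geq1$ we have $\theta_m\in\Th(\M/\B_n)$ if and only if $n\leq m$.
Hence the Muchnik degrees $\B_1<_M\B_2<_M\cdots$ give pairwise distinct logics.
Moreover, $\fB_{n+1}$ is not B-embeddable in $\M/\B_n$.
\end{corollary}

\begin{proof}
Let $n\leq m$, and let $\Q_j$ be the value of $q_j$ under a valuation in
$\M/\B_n$. For $j\neq k$ we have $\B_n\leq_M\Q_j+\Q_k$. So each of the $n$
functions $f_i$, $i<n$, computes a member of at most one of the $m+1$ problems
$\Q_j$. Therefore some $\Q_j$ is a subset of $\B_n$. Then $\neg q_j$, and with it
$\theta_m$, has value~$0$.

Let $n>m$, and give $p_j$ the value $\{\emptyset,\{j\}\}$ in $\fB_n$. Then $q_j$
has the same value, and $\neg q_j$ has the value $\{K:j\notin K\}$. None of these
families contains the full set $n$. So $\theta_m$ fails in $\fB_n$, and by
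Theorem~\ref{thm:main} it fails in $\M/\B_n$.

Finally, $\theta_n$ holds in $\M/\B_n$ and fails in $\fB_{n+1}$.
\end{proof}

\section{Closed sets}\label{sec:closed}

The first lemma isolates an argument from \cite[Section 6]{ST}.

\begin{lemma}\label{lem:dense}
Let $\F$ be closed, and suppose that $\Psi(g\oplus x)\in\F$ for all $g$ in a
dense subset of $[\sigma]$. Then $x$ computes a member of $\F$, by a procedure
that is given effectively by $\Psi$ and~$\sigma$.
\end{lemma}

\begin{proof}
Starting from $\sigma$, search for successive extensions
$\sigma_0,\sigma_1,\ldots$ such that $h(k)=\Psi(\sigma_k\oplus x)(k)$ converges.
By density, every search ends and every initial segment of $h$ extends to a
member of $\F$. As $\F$ is closed, $h\in\F$.
\end{proof}

Let $\fB_n^*$ be $\fB_n$ with the empty family added as a new top. This is the
algebra of all upwards closed sets of the Kripke frame
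$(\mathcal P(n),\supseteq)$. Its implication extends that of $\fB_n$, and
$U\to\emptyset=\emptyset$ for $U\in\fB_n$. The next lemma is known (cf.\
\cite{MSS}), and we include a short proof.

\begin{lemma}\label{lem:jan}
$\bigcap_n\Th(\fB_n^*)\subseteq\Jan$.
\end{lemma}

\begin{proof}
A formula outside $\Jan$ fails on some finite poset $(P,\preceq)$ with a least
and a greatest element \cite{Jan,CZ}. We may take $P=n$ as a set. For
$I\subseteq P$, let $\pi(I)$ be the supremum of $P-I$ if $P-I$ is a (possibly
empty) chain, and the greatest element of $P$ otherwise. If $I\supseteq J$ then
$\pi(I)\preceq\pi(J)$, and if $\pi(I)\preceq q$ then $\pi(I-\{q\})=q$. Also
$\pi(P)$ is the least element. So $\pi$ is a p-morphism from
$(\mathcal P(n),\supseteq)$ onto $P$, and the refuting valuation pulls back
along~$\pi$.
\end{proof}

\begin{theorem}[Sorbi and Terwijn]\label{thm:closed}
If $\F$ is a nonempty closed mass problem with no computable member, then
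$\Th(\M/\F)\subsetneq\Jan$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:dense}, with $x$ computable, each set $\{g:\Phi_e(g)\in\F\}$ is
nowhere dense. Hence the set $\G$ of functions that compute no member of $\F$ is
comeager. This applies also to a noncomputable singleton, so the functions Turing
incomparable with a given noncomputable function form a comeager set. We can
therefore choose the $f_i$ of Section~\ref{sec:main} one at a time, noncomputable
and in $\G$. Then $\F\subseteq\B_n$, so $\E(U)\leq_M\B_n\leq_M\F$ for all
$U\in\fB_n$.

If $\F\leq_M\E(U)+\X$, then $\F\leq_M\B_n+\X$. Since $\B_n$ is dense,
Lemma~\ref{lem:dense} gives $\F\leq_M\X$. Thus $\E(U)\to\F\equiv_M\F$, and in
particular $\E(U)<_M\F$. Setting $\E(\emptyset)=\F$ now extends $\E$ to a
B-embedding of $\fB_n^*$ in $\M/\F$. The inclusion follows from
Lemma~\ref{lem:jan}.

For strictness, fix $f\in\F$. Given $a\in\omega^\omega$, let $a^*(k)$ be the
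bitwise exclusive or of $a(k)$ and $f(k)$. The map $a\mapsto a^*$ is a
homeomorphism of $\omega^\omega$, so by the usual category argument there is an
$a$ with $a,a^*\in\G$. Consider $\A=\F\times\{a\}$ in $\M/\F$. As $a\in\G$ we have
$\F\not\leq_M\A$, so $\neg\A$ is nonzero. As $f\leq_T a\oplus a^*$ we have
$\neg\A\leq_M\{a^*\}$. Hence $\F\not\leq_M\neg\A$, so $\neg\neg\A$ is nonzero
too. Thus $\neg p\vee\neg\neg p$ fails.
\end{proof}

\section{Linearity}\label{sec:linear}

The following lemma uses the diagonalization of \cite[Lemma 8.2]{ST}. We give
each witness a fresh label, so that the requirements never conflict.

\begin{lemma}\label{lem:chain}
Let $\A<_M\B$, and suppose that $[\A,\B]$ is a chain. If $\A\leq_M\X$ and
$\B\not\leq_M\X$, then $\B\times\{h\}\leq_M\X$ for some $h\in\X$.
\end{lemma}

\begin{proof}
Suppose not. The degrees $\B\times\{h\}$, $h\in\X$, lie in the chain, so the meet
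of finitely many of them is one of them. A finite problem is the meet of its
singletons, because its members can be told apart by initial segments. Hence
\begin{equation}\label{eq:finite}
\B\times\mathcal S\not\leq_M\X\quad\text{for every finite }\mathcal S\subseteq\X,
\end{equation}
the case $\mathcal S=\emptyset$ being a hypothesis.

Put $\Psi_{2e}=\Psi_{2e+1}=\Phi_e$. We define functions $g_s=k_s\cat h_s$ by
recursion. Choose a number $k_s$ different from all the values $\Psi_r(g_r)(1)$,
$r<s$, that are defined. By \eqref{eq:finite}, the functional
$h\mapsto\Psi_s(k_s\cat h)$ does not reduce $\B\times\{g_r:r<s\}$ to $\X$. Choose
$h_s\in\X$ on which it fails. Then
\[
\Psi_s(g_s)\notin\B\times\{g_r:r\neq s\},
\]
since the choice of $h_s$ excludes $\B$ and the earlier $g_r$, and the choice of
$k_r$ excludes each later $g_r$.

Let $\C_i=\{g_{2e+i}:e\in\omega\}$ for $i=0,1$. We have shown that
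$\B\times\C_{1-i}\not\leq_M\C_i$, and clearly $\X\leq_M\C_i$. So $\B\times\C_0$
and $\B\times\C_1$ are incomparable elements of $[\A,\B]$, a contradiction.
\end{proof}

\begin{theorem}[Sorbi and Terwijn]\label{thm:linear}
If $\A<_M\C<_M\B$, then there are two incomparable degrees strictly between $\A$
and~$\B$.
\end{theorem}

\begin{proof}
Otherwise $[\A,\B]$ is a chain. Lemma~\ref{lem:chain} gives $f\in\A$ and $g\in\C$
with $\B\times\{f\}\equiv_M\A$ and $\B\times\{g\}\equiv_M\C$. From $\C<_M\B$ we
get $\B\not\leq_M\{g\}$. As $\B\times\{f\}\leq_M\{g\}$, it follows that
$f\leq_T g$. From $\A<_M\C$ we get $g\not\leq_T f$. Hence
\[
\X=\{y\oplus f: y\not\leq_T f\}
\]
satisfies $\A\leq_M\X\leq_M\{g\}$, and so $\B\not\leq_M\X$. By the lemma again,
some $\Psi$ reduces $\B\times\{h\}$ to $\X$, where $h\in\X$. Since
$\B\not\leq_M\X$, there is a string $\sigma$ with $\Psi(\sigma\oplus f)(0)=1$.
Then $\Psi(y\oplus f)=1\cat h$ for all $y\in[\sigma]$ with $y\not\leq_T f$. These
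$y$ are dense in $[\sigma]$, so $h\leq_T f$ by Lemma~\ref{lem:dense}. This
contradicts $h\in\X$.
\end{proof}

\section{A note on Scott's formula}\label{sec:scott}

We explain why Corollary~\ref{cor:distinct} omits the clause
$\LM\subseteq\Th(\M/\B_n)$ of \cite[Corollary 5.8]{ST}; compare
\cite[Remark 5.11]{ST}. Scott's formula, in its standard form, is
\[
\Sc=\big((\neg\neg p\to p)\to(\neg p\vee p)\big)\to(\neg p\vee\neg\neg p).
\]
It belongs to $\LM$. Indeed, suppose that $\neg p\vee\neg\neg p$ fails at a node
$I$ of the frame of nonempty subsets of $n$. Then $p$ holds at $\{i\}$ and fails
at $\{j\}$ for some $i,j\in I$, and $\{i,j\}$ forces $\neg\neg p\to p$ but not
$\neg p\vee p$.

\begin{proposition}
If $\D$ is upwards closed under $\leq_T$ and $\Sc\in\Th(\M/\D)$, then
$\Jan\subseteq\Th(\M/\D)$.
\end{proposition}

\begin{proof}
We have $\D\leq_M\X$ if and only if $\X\subseteq\D$. So in $\M/\D$ the negation of
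$\X$ is represented by the upwards closed set
$\X^\perp=\{y: x\oplus y\in\D\text{ for all }x\in\X\}$. If
$\neg p\vee\neg\neg p$ fails at $\X$, then neither $\X$ nor $\X^\perp$ is a subset
of $\D$. So there are $f,h\notin\D$ with $f\oplus h\in\D$. We show that $\Sc$ then
fails at $\A=\D\times\{f\}$.

The degrees $\neg\A$ and $\neg\neg\A$ are represented by $\{f\}^\perp$ and
$\N=\{f\}^{\perp\perp}$. They are nonzero because $f,h\notin\D$. The set $\N$ is
dense, being upwards closed and nonempty. Let $\Psi$ reduce $\A$ to
$\N+\mathcal Y$. Given $y\in\mathcal Y$, search for $\sigma$ such that
$\Psi(\sigma\oplus y)(0)$ converges. If the value is $0$, then
$(\sigma\cat g)\oplus y$ computes a member of $\D$ for every $g\in\N$, so
$y\in\N^\perp=\{f\}^\perp$. If it is $1$, then Lemma~\ref{lem:dense} computes $f$
from $y$. Thus $\neg\A\times\A\leq_M\mathcal Y$. The premise of $\Sc$ therefore
has value $0$, while its conclusion does not.
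\end{proof}

Every factor with more than two elements has its logic contained in $\Jan$
\cite{Kuy}. So if such a factor is given by a Muchnik degree and satisfies $\LM$,
its logic is exactly $\Jan$. No choice of Muchnik degrees can therefore give
infinitely many logics containing~$\LM$.

\end{document}
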